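\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{slogan}{Slogan}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{idefi}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kth}{\mathrm K}
\newcommand{\Kbar}{\overline{\mathrm K}}
\newcommand{\Sp}{\mathrm{Sp}}
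\newcommand{\id}{\mathrm{id}}
\newcommand{\Pv}{P^{\vee}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Lace}{Lace}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{A Dual Lindenstrauss--McCarthy Theorem\\ for the K-theory of Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a stable $\infty$-category with a bounded t-structure, we prove that the nonconnective K-theory of nilpotent endomorphisms with coefficients in a left t-exact bimodule is the colimit of its dual Taylor tower. The layers are homotopy fixed points of cyclic groups acting on the values of one exact functor. This answers a question of Efimov, in the generality of dualizable categories in which it was asked. The same method shows that K-theory commutes with totalizations of d\'evissage extensions. As applications, we express the failure of the theorem of the heart in a stable range through this exact functor, and characterize the categories for which d\'evissage always holds in all degrees.
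\end{abstract}

\tableofcontents
\vspace{2em}

A theorem of Lindenstrauss and McCarthy \cite{LM} reduces the K-theory of parametrized endomorphisms to linear data. Let $R$ be a connective ring spectrum and $M$ a connected bimodule. Then the reduced K-theory of pairs $(P,\,P\to M\otimes_RP)$ is the limit of its Taylor tower in the variable $M$, and the $n$-th layer of the tower is $\THH(R,M^{\otimes n})_{hC_n}$. The first layer is the subject of \cite{DM}, on which the Dundas--Goodwillie--McCarthy theorem rests.

These are statements about weight structures. Saunier \cite{Sau} considered the category $\Lace(\Ccal,M)$ of pairs $(x,\,x\to Mx)$ in a stable category $\Ccal$. He showed that its K-theory can be computed on the heart when $\Ccal$ has a bounded weight structure and $M$ is connective for it. He deduced that this K-theory commutes with sifted colimits of such bimodules, a basic input for trace methods; see \cite{SW,HNS} for later developments.

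The theorem of the heart for t-structures has had no comparable calculus. In nonnegative degrees none is needed, since Quillen's d\'evissage \cite{Qui} and its extensions by Barwick \cite{Bar} and Burklund--Levy \cite{BL} say that the relative groups are zero. In negative degrees, the theorem of the heart is false for general non-noetherian hearts, as Ramzi--Sosnilo--Winges \cite{RSW} showed. Efimov \cite{Efi} then found the sharp range in which it holds, and observed that his estimates are dual to Waldhausen's connectivity estimates for connective rings. This led him to ask whether the relative terms, when they do not vanish, are governed by a dual of the Lindenstrauss--McCarthy theorem \cite[Question 1.8]{Efi}. We prove that they are.

\begin{slogan}
In the presence of a t-structure, the K-theory of endomorphisms is analytic at $-\infty$, and a single exact functor plays the role that $\THH$ plays for weight structures.
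\end{slogan}

To make this precise, call a colimit-preserving endofunctor $F$ of $\Ind\Ccal$ a \emph{bimodule}, and let $T(F)=\bigoplus_{n\ge0}F^n$ be its tensor algebra.

\begin{idefi}
We put $\Phi(F)=\cofib\big(\Kth(\Ccal)\to\Kth(T(F))\big)$. We denote by $\Pv_n\Phi\to\Phi$ the universal map to $\Phi$ from an $n$-excisive functor. The first of these approximations is the exact functor
$$\Theta(F)=\Pv_1\Phi(F)=\lim_m\Sigma^m\Phi(\Omega^mF).$$
\end{idefi}

The spectrum $\Phi(\id)$ is $N\Kth(\Ccal)$. In general, $\Omega\Phi(F)$ is the reduced K-theory of nilpotent $F$-parametrized endomorphisms. If $F[1]$ is left t-exact, it is the reduced K-theory of all of $\Lace(\Ccal,F)$ (Example \ref{ex:nil}).

\begin{ithm}\label{thm:A}
Let $\Ccal$ be a stable category with a bounded t-structure and let $F$ be a left t-exact bimodule. Then
$$\colim_n\Pv_n\Phi(F)\xrightarrow{\ \simeq\ }\Phi(F),\qquad \Pv_n\Phi(F)/\Pv_{n-1}\Phi(F)\simeq\Theta(F^n)^{hC_n}.$$
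If $F[k]$ is left t-exact with $k\ge0$, the cofiber of $\Pv_n\Phi(F)\to\Phi(F)$ lies in degrees $\le-(n+1)k-1$. The same statements hold for dualizable t-categories and continuous K-theory.
\end{ithm}

The colimit on the left is what Efimov calls $\mathrm{TR}^\vee(\Ccal,F)$, so the first equivalence answers his question.

Our second result is the counterpart of Saunier's theorem on sifted colimits, and it is not limited to tensor algebras. An exact functor $\Ccal\to\Dcal$ whose image generates amounts to an algebra $B$ in bimodules. We call $B$ a \emph{d\'evissage algebra} if, on objects of the heart, the functor is bijective on $\Ext^{\le0}$ and injective on $\Ext^1$. Both the situation of Quillen's d\'evissage and the realization functor of a bounded t-structure give examples.

\begin{ithm}\label{thm:B}
K-theory commutes with totalizations of cosimplicial d\'evissage algebras. In particular, $\Phi$ commutes with totalizations of left t-exact bimodules.
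\end{ithm}

Finally, $\Theta$ controls the theorem of the heart in negative degrees. We write $\ov B$ for the cofiber of the unit of $B$.

\begin{ithm}\label{thm:C}
Let $\Ccal$ be a stable category with a bounded t-structure.
\begin{enumerate}
\item[(i)] If $\ov B[k]$ is left t-exact with $k\ge1$, there is a natural map $\Theta(\ov B)\to\cofib(\Kth(\Ccal)\to\Kth(B))$ which is an isomorphism on homotopy groups in degrees $>-2k$.
\item[(ii)] The map $\Kth(\Ccal)\to\Kth(B)$ is an equivalence for every d\'evissage algebra $B$ if and only if $\Theta$ vanishes on left t-exact bimodules.
\item[(iii)] Let $N\ge2$. The map from $\Kth(\Ccal)$ to the K-theory of $\Ccal$-valued local systems on $S^N$ is an equivalence if and only if $N\Kth(\Ccal)=0$, if and only if $\Theta(\id)=0$.
\end{enumerate}
\end{ithm}

For noetherian hearts all these relative terms vanish. The examples of \cite[Section 8]{Efi} show that they do not vanish in general. One part of the analogy with trace methods is left open here: we do not describe $\Theta$ independently of K-theory, in the way that the cyclic bar construction describes $\THH$.

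\medskip
Let us indicate the method. The deep input is Efimov's estimate, recalled as Theorem \ref{thm:efimov}. It gives the linear approximation of $\Phi$, but says nothing directly about the higher ones. We also borrow two constructions. The first writes an algebra as a sequential colimit of twisted tensor algebras, as in \cite[Section 5]{Efi}. The second expresses the effect of one such step on K-theory through an auxiliary augmented algebra; this is a form of the theorem of Land and Tamme on pushouts \cite{LT}, which goes back to Waldhausen \cite{Wal}.

The new step is to apply these constructions again to the auxiliary algebras, indefinitely, and to follow how each algebra depends on $F$. At each stage, one branch of the process converges to a value of $\Theta$, and every other branch at least doubles the order of vanishing in $F$. This gives an induction principle (Proposition \ref{prop:induction}) which proves both the convergence of the tower and Theorem \ref{thm:B}.

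\medskip
\noindent\textbf{Conventions.} The word category means $\infty$-category, and algebra means $\mathbb E_1$-algebra. K-theory is nonconnective. Grading is homological and $\map$ denotes mapping spectra. For a spectrum $E$ and a real number $a$, we write $E\le a$ if $\pi_jE=0$ for all $j>a$. Except in Section \ref{sec:dualizable}, $\Ccal$ is a small stable category with a bounded t-structure.

\section{Coconnectivity estimates}

In this section we restate Efimov's estimate in the language of algebras, and explain how estimates of this kind interact with dual Taylor towers.

\subsection{Efimov's theorem for algebras}

Let $\Mcal\simeq\Fun^{\mathrm{ex}}(\Ccal,\Ind\Ccal)$ be the category of bimodules. It is monoidal under composition, which we write by juxtaposition, with unit $\one=\id$. Composition preserves colimits in each variable, and limits are computed pointwise on $\Ccal$.

We write $F\le a$ if $\map(x,Fy)\le a$ for all $x,y\in\Ccal^\heartsuit$. For an integer $a$, this says that $F[-a]$ is left t-exact. The subcategory $\Mcal_{\le a}$ so defined is closed under extensions, limits and filtered colimits. If $F\le a$ and $G\le b$, then $FG\le a+b$. A bimodule which is $\le a$ for all $a$ is zero.

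For an algebra $B$ in $\Mcal$, let $\Mod(B)$ be the category of $B$-modules in $\Ind\Ccal$ and $\Perf(B)$ its subcategory of compact objects. We put
$$\Kth(B)=\Kth(\Perf(B)),\qquad\ov B=\cofib(\one\to B),\qquad\Kbar(B)=\cofib(\Kth(\Ccal)\to\Kth(B)).$$
The functor $\Kth$ preserves filtered colimits of algebras, and $\Phi(F)=\Kbar(T(F))$. If $f\colon\Ccal\to\Perf(B)$ is the free module functor, the cofiber of $\map(x,y)\to\map(fx,fy)$ is $\map(x,\ov By)$. Thus $B$ is a d\'evissage algebra exactly when $\ov B\le-1$.

\begin{thm}[Efimov, {\cite[Theorem 1.3]{Efi}}]\label{thm:efimov}
Let $g\colon\Dcal\to\Dcal'$ be an exact and t-exact functor between small stable categories with bounded t-structures, whose image generates $\Dcal'$ as an idempotent-complete stable subcategory. Let $n\ge1$. Suppose that for $x,y\in\Dcal^\heartsuit$ the map $\Ext^i(x,y)\to\Ext^i(gx,gy)$ is bijective for $i\le n-1$ and injective for $i=n$. Then $\Kth_j(\Dcal)\to\Kth_j(\Dcal')$ is bijective for $j\ge-n$ and injective for $j=-n-1$.
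\end{thm}

To apply it we need t-structures on module categories. These were constructed by Burklund and Levy \cite{BL}; we recall the argument.

\begin{lmm}\label{lem:tstructure}
If $B$ is a d\'evissage algebra, then $\Perf(B)$ has a bounded t-structure whose heart is the closure of $\Acal=f(\Ccal^\heartsuit)$ under extensions.
\end{lmm}
\begin{proof}
The functor $f$ is fully faithful on $\Ccal^\heartsuit$, and there are no negative Ext groups between objects of $\Acal$. Write $\mathcal U*\mathcal V$ for the class of objects $z$ sitting in a fiber sequence $u\to z\to v$ with $u\in\mathcal U$ and $v\in\mathcal V$; this operation is associative. We have $\Acal*\Acal[1]\subset\Acal[1]*\Acal$, since the cone of a morphism of $\Acal$ comes from $\Ccal$. For $j\ge2$ we have $\Acal*\Acal[j]\subset\Acal[j]*\Acal$, since such extensions split.

Any iterated extension of shifts of objects of $\Acal$ can therefore be reordered so that the shifts decrease. This defines a bounded t-structure with the stated heart on the stable subcategory generated by $\Acal$. A stable category with a bounded t-structure is idempotent-complete \cite{LC}, so this subcategory is $\Perf(B)$.
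\end{proof}

\begin{cor}\label{cor:estimate}
Let $B\to B'$ be a map of d\'evissage algebras whose cofiber is $\le-n$, where $n\ge1$. Then the cofiber of $\Kth(B)\to\Kth(B')$ is $\le-n-1$. In particular, $\ov B\le-n$ implies $\Kbar(B)\le-n-1$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:tstructure}, the functor $\Perf(B)\to\Perf(B')$ is t-exact. On objects of the heart, the cofiber of the induced map of mapping spectra is an iterated extension of spectra $\map(x,(B'/B)y)$ with $x,y\in\Ccal^\heartsuit$. These are $\le-n$, so Theorem \ref{thm:efimov} applies.
\end{proof}

\subsection{Dual Taylor towers}

Let $E$ be a functor from $\Mcal_{\le0}$ to $\Sp$ or to $\Mcal$. We call $E$ \emph{$n$-excisive} if it sends strongly cartesian $(n+1)$-cubes to cartesian cubes. For $U\subset\{0,\dots,n\}$, let $F^U=\fib(F\to\prod_UF)$. This is a strongly cartesian cube with last vertex $F$, and $F^U\simeq(\Omega F)^{\oplus(|U|-1)}$ for $U\neq\emptyset$. Put
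$$T_nE(F)=\colim_{U\neq\emptyset}E(F^U),\qquad\Pv_nE=\lim_mT_n^mE,\qquad R_nE=\cofib(\Pv_nE\to E).$$
By Goodwillie's theorem applied to opposite categories \cite[6.1.1.10]{HA}, the map $\Pv_nE\to E$ is the universal map from an $n$-excisive functor. This is McCarthy's dual calculus \cite{McC}. The functors $\Pv_n$ and $R_n$ are exact and preserve limits.

The same formulas apply to functors defined on all of $\Mcal$, and they commute with restriction to $\Mcal_{\le0}$. Since they involve only finite colimits and countable limits, $\Pv_n\Phi$ preserves $\omega_1$-filtered colimits. It is therefore the functor denoted in the same way in \cite{Efi}.

\begin{defi}
The functor $E$ is \emph{$(n,c)$-small} if $E(F)\le-(n+1)k-c$ whenever $k\ge0$ is an integer and $F\le-k$. It is \emph{$n$-small} if this holds for some real number $c$. It is \emph{$(n,c)$-good} if $R_nE$ is $(n,c)$-small.
\end{defi}

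\begin{lmm}\label{lem:small}
\begin{enumerate}
\item[(i)] If $E$ is $n$-small, then $\Pv_nE=0$.
\item[(ii)] $E$ is $(n,c)$-good if and only if there is a fiber sequence $E'\to E\to E''$ with $E'$ $n$-excisive and $E''$ $(n,c)$-small.
\item[(iii)] The $(n,c)$-good functors are closed under extensions, limits and filtered colimits.
\end{enumerate}
\end{lmm}
\begin{proof}
The object $T_nE(F)$ has a finite filtration whose layers are sums of objects $E(F^U)[|U|-1]$. Here $|U|-1\le n$, and $F^U\le-k-1$ if $F\le-k$. So if $E$ is $(n,c)$-small, then $T_nE$ is $(n,c+1)$-small. Iterating proves (i).

It follows that $R_n$ fixes small functors, and it kills $n$-excisive ones. This proves (ii). Both the $n$-excisive and the $(n,c)$-small functors are closed under the three operations in (iii). For extensions and limits, we conclude because $R_n$ commutes with them. For a filtered diagram $E_\alpha$, apply (ii) to $\colim\Pv_nE_\alpha\to\colim E_\alpha\to\colim R_nE_\alpha$.
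\end{proof}

\section{Cell structures on algebras}

We now decompose the K-theory of an algebra into the K-theories of augmented algebras that are more coconnective, and then iterate this decomposition.

\subsection{Attaching a cell}

Let $A$ be an algebra and $d\colon J\to A$ a map of bimodules. We denote by $A/d$ the pushout of the diagram of algebras $A\leftarrow T(J)\to\one$, in which the second map is the augmentation. A module structure on an object is an algebra map to its endomorphism object \cite[4.7.1]{HA}. Hence an $A/d$-module is an $A$-module $X$ together with a nullhomotopy of $JX\to AX\to X$. For example, if $d=0$ then $A/d$ is the coproduct of $A$ and $T(J[1])$.

\begin{lmm}\label{lem:filtration}
The bimodule $A/d$ has a natural exhaustive increasing filtration with $p$-th graded piece $A(J[1]A)^p$, for $p\ge0$. The map $J[1]\to(A/d)/A$ given by the tautological nullhomotopy is the map to the piece $AJ[1]A$ induced by the units.
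\end{lmm}
\begin{proof}
Form the same pushout in filtered bimodules, with $A$ starting in filtration $0$ and $J$ in filtration $1$. Forgetting the filtration and taking the associated graded are monoidal functors which preserve colimits. The second one sends $d$ to zero. The associated graded is thus the coproduct of $A$ and $T(J[1])$, which is $\bigoplus_pA(J[1]A)^p$, with the nullhomotopy as the generator $J[1]$.
\end{proof}

The next statement is a variant of the main theorem of \cite{LT}. We prove it in the form we need.

\begin{prop}\label{prop:cell}
There are an augmented algebra $B(d)$ and equivalences
$$\ov{B(d)}\simeq JA,\qquad\cofib\big(\Kth(A)\to\Kth(A/d)\big)\simeq\Sigma\Kbar(B(d)),$$
all natural in $(A,J,d)$ and in $\Ccal$.
\end{prop}
\begin{proof}
For an $A$-module $X$, put $QX=\cofib(JX\to X)$. Let $\Tcal$ be the category of triples $(X,Y,\varphi)$ with $X\in\Mod(A)$, $Y\in\Ind\Ccal$ and $\varphi\colon QX\to Y$. It is presentable and stable. The projections to $X$ and to $Y$ are jointly conservative and preserve colimits. They have fully faithful left adjoints
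$$u(X)=(X,QX,\id),\qquad v(Y)=(0,Y,0).$$
So $\Tcal$ is compactly generated. The functor $q(X,Y,\varphi)=\cofib\varphi$ is left adjoint to $v$, and its kernel is the image of $u$. We obtain a fiber sequence
\begin{equation}\label{eq:first}
\Kth(A)\xrightarrow{u}\Kth(\Tcal^\omega)\xrightarrow{q}\Kth(\Ccal).
\end{equation}

Next consider the functor $\rho(X,Y,\varphi)=\fib(X\to QX\to Y)$. It preserves limits and colimits, and its left adjoint is
$$\lambda(x)=\cofib\big(v(x)\to u(Ax)\big)=\big(Ax,\ (QAx)/x\big).$$
Define $B(d)$ to be the monad $\rho\lambda$. By the Barr--Beck theorem, the localizing subcategory generated by the image of $\lambda$ is $\Mod(B(d))$. Its right orthogonal is the kernel of $\rho$.

An object of this kernel is an $A$-module $X$ with a retraction of $X\to QX$, that is, with a nullhomotopy of $JX\to X$. So the kernel is $\Mod(A/d)$. The composite of $u$ with the localization is left adjoint to restriction of scalars, hence is extension of scalars. We obtain a second fiber sequence
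\begin{equation}\label{eq:second}
\Kth(B(d))\to\Kth(\Tcal^\omega)\to\Kth(A/d).
\end{equation}

We have $q\lambda(x)\simeq x[1]$. Hence $q[-1]$ restricts to a retraction of $\lambda\colon\Ind\Ccal\to\Mod(B(d))$, and this defines an augmentation of $B(d)$. On underlying objects, the augmentation is the projection $\rho\lambda(x)\simeq Ax\times_{QAx}x\to x$. Its fiber is $\fib(Ax\to QAx)=JAx$, as claimed.

By \eqref{eq:first} and \eqref{eq:second}, the fiber of $\Kth(A)\to\Kth(A/d)$ is equivalent to the fiber of $q\colon\Kth(B(d))\to\Kth(\Ccal)$. Up to a sign, this last map is induced by the augmentation, so its fiber is $\Kbar(B(d))$.

For naturality, let $(A',J',d')$ be data over $\Ccal'$. A morphism to $(A,J,d)$ consists of an exact functor $p\colon\Ccal'\to\Ccal$, an algebra map $A'\to p^RAp$ and a compatible map $J'\to p^RJp$. Here $p^R$ is the right adjoint on Ind-categories. Such a morphism induces a functor $\Tcal\to\Tcal'$, given by $(X,Y)\mapsto(p^RX,p^RY)$. It preserves limits and colimits, and commutes with the two projections, with $v$ and with $\rho$. Its left adjoint gives maps between the sequences \eqref{eq:first} and \eqref{eq:second}.
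\end{proof}

\begin{ex}\label{ex:nil}
Let $Z(J)=B(0\colon J\to\one)$. It is an augmented algebra with $\ov{Z(J)}\simeq J$, and
$$\Phi(F)\simeq\Sigma\Kbar(Z(\Omega F)).$$
For $J=\Omega F$ and $d=0$ we have $QX=X\oplus FX$. The triples for which $FX\to Y$ is an equivalence form the category of pairs $(X,\,X\to FX)$, and $\lambda(x)$ is the pair $(x,0)$. So $\Perf(Z(\Omega F))$ is the thick subcategory $\Nil(\Ccal,F)\subset\Lace(\Ccal,F)$ generated by the pairs $(x,0)$.

If $F\le-1$, then $\Nil(\Ccal,F)=\Lace(\Ccal,F)$. Indeed, any map $x\to Fx$ then preserves the Postnikov filtration of $x$ and induces zero on its graded pieces.
\end{ex}

\subsection{The canonical cell structure}

\begin{constr}\label{constr:cells}
Let $B$ be an algebra. We define algebras $A_r$ over $B$, starting from $A_0=\one$. Given $A_{r-1}$, let $d_r\colon J_r\to A_{r-1}$ be the fiber of $A_{r-1}\to B$, and put
$$A_r=A_{r-1}/d_r,\qquad B_r=B(d_r).$$
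The tautological nullhomotopy of $J_r\to B$ defines the map $A_r\to B$. The induced map $J_r\to J_{r+1}$ is null, so $\colim_rA_r\simeq B$. By Proposition \ref{prop:cell}, $\Kbar(B)$ therefore has a natural exhaustive filtration with
\begin{equation}\label{eq:cells}
\Kbar(A_r)/\Kbar(A_{r-1})\simeq\Sigma\Kbar(B_r),\qquad\ov{B_r}\simeq J_rA_{r-1}\qquad(r\ge1).
\end{equation}
All the algebras $B_r$ are augmented. We have $J_1=\Omega\ov B$. If $B$ is itself augmented, then $d_1$ is canonically null, so that $A_1\simeq T(\ov B)$ and $B_1\simeq Z(\Omega\ov B)$.
\end{constr}

We need to know how $\ov{B_r}$ depends on $B$. Let $\Kcal$ be any category, and equip $\Fun(\Kcal,\Mcal)$ with pointwise composition. For a class $S$ of functors, let $\langle S\rangle$ be the closure of $S\cup\{0\}$ under extensions and filtered colimits. Since composition preserves colimits in each variable, $\langle S\rangle\langle S'\rangle\subset\langle SS'\rangle$.

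\begin{lmm}\label{lem:words}
Let $B$ be a functor from $\Kcal$ to algebras, and put $X=\ov B[1]$. For every $r\ge1$:
\begin{enumerate}
\item[(i)] $\ov{B_r}[2]\in\langle X^\ell[-j]:\ \ell\ge r,\ j\ge0\rangle$;
\item[(ii)] $\ov{B_r}[1]\in\langle X^\ell[-j]:\ \ell\ge1,\ j\ge2^{1-r}\ell\rangle$.
\end{enumerate}
In particular, if $\ov B\le-k$ with $k\ge1$, then $\ov{B_r}\le-r(k-1)-2$.
\end{lmm}
\begin{proof}
There is a fiber sequence $J_{r+1}\to A_r/A_{r-1}\to J_r[1]$, and the tautological nullhomotopy gives a section of its second map. So $J_{r+1}$ is the cofiber of the map $J_r[1]\to A_r/A_{r-1}$ described in Lemma \ref{lem:filtration}.

Consider words in the two letters $\ov{A_{r-1}}$ and $J_r[1]$. In the graded pieces of Lemma \ref{lem:filtration}, write each factor $A_{r-1}$ as an extension of $\ov{A_{r-1}}$ by $\one$. We find that
\begin{align*}
\ov{A_r}&\in\langle\text{nonempty words}\rangle,\\
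J_{r+1}&\in\langle\text{words with at least two letters, one of which is }J_r[1]\rangle.
\end{align*}
We also have $\ov{A_0}=0$ and $J_1[1]=X[-1]$. Induction on $r$ now gives
$$\ov{A_{r-1}}\in\langle X^\ell[-j]:\ \ell\ge1,\ j\ge1\rangle,\qquad J_r[1]\in\langle X^\ell[-j]:\ \ell\ge r,\ j\ge1\rangle.$$
Together with \eqref{eq:cells}, this proves (i).

For (ii), we show by induction that both letters lie in the class of (ii). This is clear for $r=1$. Assume it for $r$. A word with at least two letters is then built from objects $X^\ell[-j]$ with $j\ge2^{1-r}\ell$ and $j\ge2$. For these, $j-1\ge j/2\ge2^{-r}\ell$. This gives the claim for $J_{r+1}[1]$, and the claim for $\ov{A_r}$ is immediate. We conclude by \eqref{eq:cells} again.
\end{proof}

\subsection{The linear term and an induction principle}

Since $\Phi(0)=0$, the functor $\Theta=\Pv_1\Phi=\lim_m\Sigma^m\Phi\Omega^m$ is exact.

\begin{prop}\label{prop:linear}
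\begin{enumerate}
\item[(i)] Let $F\le-k$ with $k\ge0$. Then $\Phi(F)$ and $\Theta(F)$ are $\le-k-1$, and the cofiber of $\Theta(F)\to\Phi(F)$ is $\le-2k-1$.
\item[(ii)] Let $\ov B\le-k$ with $k\ge1$. Then the cofiber of $\Sigma\Kbar(B_1)\to\Kbar(B)$ is $\le-2k$. There is a natural map $\Theta(\ov B)\to\Kbar(B)$ whose cofiber is $\le-2k$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $J=\Omega F$, so that $J\le-k-1$. The bound on $\Phi(F)\simeq\Sigma\Kbar(Z(J))$ follows from Corollary \ref{cor:estimate}. The bound on $\Theta(F)$ follows by passing to the limit.

Let $\iota\colon J\to T(J)$ be the inclusion. The augmentation is a morphism from $(T(J),J,\iota)$ to $(\one,J,0)$. It induces a map from the arrow $T(J)\to T(J)/\iota=\one$ to the arrow $\one\to\one/0=T(F)$. The resulting square is the image under $T$ of the pushout square exhibiting $F$ as $\Sigma J$. By Proposition \ref{prop:cell}, the cofiber of $\Sigma\Phi(\Omega F)\to\Phi(F)$ is thus the suspension of the cofiber of
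$$\Kbar(B(\iota))\to\Kbar(Z(J)).$$
On augmentation ideals, $B(\iota)\to Z(J)$ is the projection $JT(J)\to J$, whose cofiber is $\le-2k-1$. By Corollary \ref{cor:estimate}, the cofiber of $\Sigma\Phi(\Omega F)\to\Phi(F)$ is $\le-2k-1$.

Applying this to $\Omega^mF$, we see that the cofiber of $\Sigma^{m+1}\Phi(\Omega^{m+1}F)\to\Sigma^m\Phi(\Omega^mF)$ is $\le-2k-1-m$. Taking the limit over $m$ finishes the proof of (i).

(ii) For $r\ge2$, Lemma \ref{lem:words} gives $\ov{B_r}\le-2k$, hence $\Sigma\Kbar(B_r)\le-2k$. The first assertion follows from \eqref{eq:cells}. If $B$ is augmented, then $\Sigma\Kbar(B_1)\simeq\Phi(\ov B)$, and we precompose with the map of (i).

For general $B$, apply the augmented case to $B_1$, for which $\ov{B_1}=\Omega\ov B\le-k-1$. It gives a map $\Theta(\ov B)\simeq\Sigma\Theta(\ov{B_1})\to\Sigma\Kbar(B_1)$ with cofiber $\le-2k-1$.
\end{proof}

Let $B$ be an augmented d\'evissage algebra. Put $B^{(0)}=B$ and $B^{(m+1)}=(B^{(m)})_1\simeq Z(\Omega^{m+1}\ov B)$. The first steps of the filtrations \eqref{eq:cells} form a tower
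\begin{equation}\label{eq:tower}
\cdots\to\Sigma^2\Kbar(B^{(2)})\to\Sigma\Kbar(B^{(1)})\to\Kbar(B).
\end{equation}

\begin{lmm}\label{lem:tower}
The limit of \eqref{eq:tower} is naturally equivalent to $\Theta(\ov B)$.
\end{lmm}
\begin{proof}
After dropping its last term, the tower is the value at $\ov B$ of a tower of functors $E_m\simeq\Sigma^m\Phi\Omega^m$, $m\ge0$, defined on $\Mcal_{\le0}$. By Proposition \ref{prop:linear}(ii), the cofiber of each transition map is $1$-small. So $\Pv_1$ turns these maps into equivalences, and $\lim_m\Pv_1E_m\simeq\Theta$. By Proposition \ref{prop:linear}(i), we have $R_1E_m\simeq\Sigma^m(R_1\Phi)\Omega^m\le-m-1$. Hence $\lim_mR_1E_m=0$.
\end{proof}

\begin{defi}
A \emph{weight system} on a category $\Kcal$ is a decreasing sequence $\Wcal^1\supset\Wcal^2\supset\cdots$ of classes of functors $\Kcal\to\Mcal_{\le0}$. Each class is required to contain $0$ and to be closed under $\Omega$, extensions and filtered colimits, and we ask that $\Wcal^v\Wcal^w\subset\Wcal^{v+w}$.

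A functor $\Kcal\to\Sp$ \emph{has weight $w$} if it is of the form $\Sigma^a\Kbar(B)$, where $a\ge0$ and $B$ is a functor from $\Kcal$ to augmented algebras with $\ov B[1+a]\in\Wcal^w$.
\end{defi}

For such a functor, Corollary \ref{cor:estimate} shows that at each object of $\Kcal$ and for every $c\ge0$,
\begin{equation}\label{eq:bound}
\ov B[1+a]\le-c\quad\Longrightarrow\quad\Sigma^a\Kbar(B)\le-c-2.
\end{equation}
In particular, it takes values in $\Sp_{\le-2}$.

\begin{prop}[Induction principle]\label{prop:induction}
Fix a weight system on $\Kcal$. Let $\Gcal$ be a class of functors $\Kcal\to\Sp_{\le-2}$ which is closed under extensions, sequential limits and sequential colimits. Suppose that:
\begin{enumerate}
\item[(a)] $\Gcal$ contains $\Omega\Theta(Y)$ for every $Y\in\Wcal^1$;
\item[(b)] for some $w_0$, the class $\Gcal$ contains all functors of weight $w_0$.
\end{enumerate}
Then $\Gcal$ contains all functors of weight $1$.
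\end{prop}
\begin{proof}
It suffices to show that if $\Gcal$ contains the functors of weight $2w$, then it contains those of weight $w$. Let $E=\Sigma^a\Kbar(B)$, with $Y=\ov B[1+a]\in\Wcal^w$. The $a$-fold suspension of \eqref{eq:tower} is a tower with terms $E^{(m)}=\Sigma^{a+m}\Kbar(B^{(m)})$ and $E^{(0)}=E$.

By \eqref{eq:cells}, the cofiber of $E^{(m+1)}\to E^{(m)}$ is a sequential colimit of iterated extensions of the functors
\begin{equation}\label{eq:branches}
\Sigma^{a+m+1}\Kbar\big((B^{(m)})_r\big),\qquad r\ge2.
\end{equation}
We have $\ov{B^{(m)}}[1]\simeq Y[-a-m]$. So Lemma \ref{lem:words}(i) gives
$$\ov{(B^{(m)})_r}\,[2+a+m]\in\big\langle Y^\ell[-j-(\ell-1)(a+m)]:\ \ell\ge2,\ j\ge0\big\rangle\subset\Wcal^{2w}.$$
The functors \eqref{eq:branches} thus have weight $2w$, and they belong to $\Gcal$. It follows that $\cofib(E^{(m)}\to E)$ belongs to $\Gcal$ for all $m$, and so does the limit of these cofibers.

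That limit is the cofiber of $\lim_mE^{(m)}\to E$. By Lemma \ref{lem:tower}, we have $\lim_mE^{(m)}\simeq\Sigma^a\Theta(\ov B)\simeq\Omega\Theta(Y)$, which lies in $\Gcal$ by (a). Hence $E\in\Gcal$.
\end{proof}

\section{Taylor towers and theorems of the heart}

\subsection{Convergence of the dual Taylor tower}

We first apply the induction principle with $\Kcal=\Mcal_{\le0}$. For a real number $\varepsilon\ge0$, consider the weight system
$$\Wcal_\varepsilon^w=\big\langle\,F\mapsto F^\ell[-j]\ :\ \ell\ge w,\ j\ge\varepsilon\ell\,\big\rangle.$$
If $Y\in\Wcal^w_\varepsilon$ and $F\le-k$ with $k\ge0$, then $Y(F)\le-w(k+\varepsilon)$.

\begin{prop}\label{prop:good}
Let $B$ be a functor from $\Mcal_{\le0}$ to augmented algebras such that $\ov B[1]\in\Wcal^1_\varepsilon$. Then $\Kbar(B)$ is $(n,(n+1)\varepsilon+2)$-good for every $n\ge0$.
\end{prop}
\begin{proof}
Put $c=(n+1)\varepsilon$, and let $\Gcal$ be the class of $(n,c+2)$-good functors with values in $\Sp_{\le-2}$. It has the required closure properties by Lemma \ref{lem:small}. By \eqref{eq:bound}, the functors of weight $n+1$ are $(n,c+2)$-small, so condition (b) of Proposition \ref{prop:induction} holds.

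For (a), consider a generator $F\mapsto F^\ell[-j]$ of $\Wcal^1_\varepsilon$. If $\ell\le n$, it is $n$-excisive, being the diagonal of a multilinear functor of $\ell$ variables. If $\ell>n$, it is $(n,c)$-small. By Lemma \ref{lem:small}, every $Y\in\Wcal^1_\varepsilon$ is therefore $(n,c)$-good. Now apply $\Omega\Theta$ to the fiber sequence $\Pv_nY\to Y\to R_nY$. The first term stays $n$-excisive because $\Theta$ is exact. The last term becomes $(n,c+2)$-small by Proposition \ref{prop:linear}(i). So $\Omega\Theta(Y)\in\Gcal$.
\end{proof}

\begin{thm}\label{thm:convergence}
If $F\le-k$ with $k\ge0$, then $R_n\Phi(F)\le-(n+1)k-1$. For every $F\le0$, the map $\colim_n\Pv_n\Phi(F)\to\Phi(F)$ is an equivalence.
\end{thm}
\begin{proof}
Let $B(F)=Z(\Omega F)$, so that $\ov B[1]=F$ and $\Kbar(B)\simeq\Omega\Phi$. The estimate is Proposition \ref{prop:good} with $\varepsilon=0$. It implies convergence when $F\le-1$. The case $F\le0$, which includes $N\Kth$, needs one more step.

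Let $\Psi_r=\Kbar(A_r)$ be the filtration of $\Omega\Phi$ given by Construction \ref{constr:cells}. By Lemma \ref{lem:words}(ii), we have $\ov{B_s}[1]\in\Wcal^1_\varepsilon$ for $\varepsilon=2^{1-s}$. Proposition \ref{prop:good} then gives
$$R_n\Kbar(B_s)(F)\le-(n+1)2^{1-s}-2\qquad\text{for all }F\le0.$$
For fixed $s$, the colimit of these spectra over $n$ is zero. Since $\Psi_r$ is a finite extension of the functors $\Sigma\Kbar(B_s)$ with $s\le r$, we deduce that $\colim_n\Pv_n\Psi_r\simeq\Psi_r$.

On the other hand, Lemma \ref{lem:words}(i) and \eqref{eq:bound} show that $\Sigma\Kbar(B_s)$ is $(n,2)$-small for $s>n$. So the cofiber of $\Psi_r\to\Omega\Phi$ is $n$-small for $r\ge n$. For such $r$, Lemma \ref{lem:small} gives $\Pv_n\Psi_r\simeq\Pv_n\Omega\Phi$. Therefore
$$\colim_n\Pv_n\Omega\Phi\simeq\colim_n\colim_r\Pv_n\Psi_r\simeq\colim_r\colim_n\Pv_n\Psi_r\simeq\colim_r\Psi_r\simeq\Omega\Phi.\qedhere$$
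\end{proof}

We turn to the layers. As in \cite{LM}, they are indexed by cyclic orderings.

\begin{thm}\label{thm:layers}
For $F\le0$ and $n\ge1$, there are a natural action of $C_n$ on $\Theta(F^n)$ and a natural equivalence
$$\cofib\big(\Pv_{n-1}\Phi(F)\to\Pv_n\Phi(F)\big)\simeq\Theta(F^n)^{hC_n}.$$
\end{thm}
\begin{proof}
Let $L^\Ccal(F_1,\dots,F_n)$ be obtained from the $n$-th cross effect of $\Phi$ by applying $\Pv_1$ in each variable. We use the classification of homogeneous functors (\cite{Goo}, \cite[6.1.4]{HA}) in opposite categories. It says that the cofiber in the statement is $L^\Ccal(F,\dots,F)^{h\Sigma_n}$.

We first compute $L^\Ccal$ without its symmetry. Put $H=F_1\oplus\dots\oplus F_{n-1}$. The algebra $T(H\oplus F_n)$ is $T(H)/d$, where $d\colon\Omega F_n\to T(H)$ is the zero map. By Proposition \ref{prop:cell},
$$\Phi(H\oplus F_n)/\Phi(H)\simeq\Sigma\Kbar(B(d)),\qquad\ov{B(d)}\simeq\Omega F_nT(H).$$
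By Proposition \ref{prop:linear}(ii), applying $\Pv_1$ in the variable $F_n$ yields $\Theta(F_nT(H))$.

Now expand $T(H)$ as a sum of words in $F_1,\dots,F_{n-1}$. The cross effect keeps the words in which every letter occurs. Among these, group the words with a repetition according to the least $i$ such that $F_i$ is repeated. By Proposition \ref{prop:linear}(i), each group contributes a functor which is $1$-small in $F_i$. These contributions are killed by linearization, and what remains is
\begin{equation}\label{eq:multilinear}
L^\Ccal(F_1,\dots,F_n)\simeq\bigoplus_{\sigma\in\Sigma_{n-1}}\Theta\big(F_nF_{\sigma(n-1)}\cdots F_{\sigma(1)}\big).
\end{equation}
Every step of this computation is natural in $\Ccal$.

To identify the action, let $\gamma\in\Sigma_n$ be an $n$-cycle. Let $G_i^\gamma$ be the bimodule over $\Ccal^n$ given by $F_i$ from the $i$-th factor to the $\gamma(i)$-th factor, and by zero elsewhere. The direct sum functor $\Ccal^n\to\Ccal$ induces a $\Sigma_n$-equivariant map
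\begin{equation}\label{eq:cycles}
\bigoplus_\gamma L^{\Ccal^n}(G_1^\gamma,\dots,G_n^\gamma)\longrightarrow L^\Ccal(F_1,\dots,F_n),
\end{equation}
where $\Sigma_n$ acts on the set of $n$-cycles by conjugation.

Apply \eqref{eq:multilinear} over $\Ccal^n$. The word $G_n^\gamma G^\gamma_{\sigma(n-1)}\cdots G^\gamma_{\sigma(1)}$ is zero unless $\sigma(j)=\gamma^j(n)$ for all $j$. In that case, it is the bimodule $F_nF_{\sigma(n-1)}\cdots F_{\sigma(1)}$ placed on a single factor of $\Ccal^n$. So the summand indexed by $\gamma$ maps by an equivalence to the summand of \eqref{eq:multilinear} indexed by this $\sigma$. The assignment $\gamma\mapsto\sigma$ is a bijection, so \eqref{eq:cycles} is an equivalence.

Finally, $\Sigma_n$ acts transitively on the $n$-cycles, with stabilizer $C_n$. Hence $L^\Ccal(F,\dots,F)$ is coinduced from an action of $C_n$ on $\Theta(F^n)$.
\end{proof}

\subsection{Dualizable categories}\label{sec:dualizable}

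Let $\Xcal$ be a dualizable stable category, and let $\hat{\mathcal Y}\colon\Xcal\to\Ind\Xcal$ be the left adjoint of the colimit functor. Suppose that $\Xcal$ has an accessible t-structure which is compatible with filtered colimits, and whose heart generates $\Xcal$ as a localizing subcategory. It is a \emph{dualizable t-category} in the sense of \cite{Efi} if, in addition, $\hat{\mathcal Y}$ is t-exact.

For a colimit-preserving endofunctor $F$ of $\Xcal$, we define $\Phi_\Xcal(F)$ as the cofiber of $\Kth^{\mathrm{cont}}(\Xcal)\to\Kth^{\mathrm{cont}}(\Mod_{T(F)}(\Xcal))$. Here $\Kth^{\mathrm{cont}}$ is the extension of K-theory to dualizable categories constructed in \cite{EfiLarge}. It sends short exact sequences to fiber sequences.

\begin{thm}\label{thm:dualizable}
Suppose that $\hat{\mathcal Y}[-d]$ is left t-exact for some $d\ge0$, and that $F[d]$ is left t-exact. Then $\colim_n\Pv_n\Phi_\Xcal(F)\simeq\Phi_\Xcal(F)$, and the $n$-th layer is $\Theta_\Xcal(F^n)^{hC_n}$. If $F[d+k]$ is left t-exact with $k\ge0$, then $R_n\Phi_\Xcal(F)\le-(n+1)k-1$.
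\end{thm}
\begin{proof}
Choose an uncountable regular cardinal $\kappa$ such that the truncation functors preserve $\kappa$-compact objects. Let $\Ccal$ be the category of bounded $\kappa$-compact objects of $\Xcal$. It is small and stable, with a bounded t-structure.

The functor $\hat{\mathcal Y}$ is right t-exact and takes values in $\Ind(\Xcal^\kappa)$. It sends the heart to objects in degrees $[0,d]$, and these lie in $\Ind\Ccal$. Since the heart generates, $\hat{\mathcal Y}$ is a fully faithful functor $i\colon\Xcal\to\Ind\Ccal$. Its right adjoint $i^R$ is the colimit functor, which is t-exact and preserves colimits.

We claim that $\Phi_\Xcal(F)\simeq\Phi(iFi^R)$, naturally in an arbitrary $F$. Indeed, $i$ induces a fully faithful functor $\Mod_{T(F)}(\Xcal)\to\Mod(T(iFi^R))$, whose right adjoint is induced by $i^R$. The kernel of this right adjoint is $\ker i^R$, because an object $Y$ with $i^RY=0$ has a unique module structure $iFi^RY\to Y$. So $i$ and the induced functor on modules have the same Verdier quotient, and the claim follows by localization.

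The functor $F\mapsto iFi^R$ is exact and preserves composition. If $F[d+k]$ is left t-exact, then $iFi^R\le-k$. We conclude by Theorems \ref{thm:convergence} and \ref{thm:layers}.
\end{proof}

The case $d=0$ completes the proof of Theorem \ref{thm:A}. The case $d>0$ applies, for instance, to the derived category of any ring of weak global dimension at most $d$, coherent or not. In that example $\hat{\mathcal Y}$ sends flat modules into the heart, by Lazard's theorem.

\subsection{Totalizations}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Call a coaugmented cosimplicial object \emph{convergent} if it is a limit diagram. For a cosimplicial spectrum or bimodule whose terms are $\le0$, the fiber of $\Tot\to\Tot_m$ is $\le-m-1$.

Hence totalizations of diagrams that are uniformly bounded above commute with filtered colimits. They also commute with exact functors that carry objects $\le-k$ to objects $\le-k$ for all $k$. This applies to $\Theta$, and to composition on either side with a bimodule $\le0$. As $\Delta^{\mathrm{op}}$ is sifted, the composite of two convergent diagrams in $\Mcal_{\le0}$ is convergent.

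We therefore obtain a weight system on $\Kcal=\Delta_+$ by letting $\Wcal^w$ be the class of convergent diagrams in $\Mcal_{\le-w}$. Fix $m\ge1$. Let $\Gcal$ be the class of diagrams $E\colon\Delta_+\to\Sp_{\le-2}$ for which the cofiber of $E^{-1}\to\Tot E$ is $\le-m$. It has the closure properties required in Proposition \ref{prop:induction}. It contains the convergent diagrams $\Omega\Theta(Y)$ for $Y\in\Wcal^1$. By \eqref{eq:bound}, it also contains the functors of weight $m$. So it contains all functors of weight $1$. Since $m$ is arbitrary, these functors are convergent.

Now let $B$ be a cosimplicial d\'evissage algebra, coaugmented by its totalization, which is again a d\'evissage algebra. Then $X=\ov B[1]$ is a convergent diagram in $\Mcal_{\le0}$. By Lemma \ref{lem:words}(i), we have $\ov{B_r}[1]\in\Wcal^1$ for all $r\ge1$. So each $\Kbar(B_r)$ is convergent. By \eqref{eq:cells}, the diagram $\Kbar(B)$ is a sequential colimit of iterated extensions of the convergent diagrams $\Sigma\Kbar(B_r)\le-1$. Hence $\Kbar(B)$ is convergent, and so is $\Kth(B)$.

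The statement about $\Phi$ is the case $B=Z(\Omega F)$.
\end{proof}

\subsection{The theorem of the heart in negative degrees}

Part (i) of Theorem \ref{thm:C} is Proposition \ref{prop:linear}(ii). It is dual to the computation of the first relative K-groups of a highly connected map of connective rings by Hochschild homology. The other two parts use the convergence of the whole tower.

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
If $F\le-1$, then $T(F)$ is a d\'evissage algebra. So the first condition forces $\Phi$ to vanish on $\Mcal_{\le-1}$, and hence $\Theta$ to vanish on $\Mcal_{\le0}$.

Conversely, suppose that $\Theta$ vanishes on $\Mcal_{\le0}$. Then so does $\Phi$, by Theorems \ref{thm:convergence} and \ref{thm:layers}. For $k\ge1$, let $s(k)$ be the supremum of the degrees in which $\Kbar(B)$ has a nonzero homotopy group, where $B$ ranges over augmented algebras with $\ov B\le-k$.

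For such an algebra, the first piece of \eqref{eq:cells} is $\Phi(\ov B)=0$. The others are $\Sigma\Kbar(B_r)$, with $B_r$ augmented and $\ov{B_r}\le-2k$. Thus $s(k)\le s(2k)+1$. Together with Corollary \ref{cor:estimate}, this gives $s(k)\le m-2^mk-1$ for all $m$. So $\Kbar$ vanishes on augmented d\'evissage algebras.

For an arbitrary d\'evissage algebra $B$, all the $B_r$ are augmented d\'evissage algebras. Hence $\Kbar(B)=0$ by \eqref{eq:cells}.
\end{proof}

In particular, let $\Acal$ be an abelian category such that $\Theta$ vanishes on left t-exact bimodules over $D^b(\Acal)$. Then every stable category with a bounded t-structure and heart $\Acal$ satisfies the theorem of the heart in all degrees.

For the last part we prove something more precise. Call \emph{top degree} of a spectrum the supremum of the degrees of its nonzero homotopy groups.

\begin{cor}\label{cor:top}
Let $t\in\{-\infty\}\cup\mathbb Z_{\le-1}$ be the top degree of $\Theta(\id)$. For every $k\ge0$, the top degree of $\Phi(\Omega^k\id)$ is $t-k$.
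\end{cor}
\begin{proof}
By Theorems \ref{thm:convergence} and \ref{thm:layers}, the spectrum $\Phi(\Omega^k\id)$ has an exhaustive filtration with layers $(\Omega^{nk}\Theta(\id))^{hC_n}$ for $n\ge1$. If $t=-\infty$, they all vanish. Otherwise, the $n$-th layer is $\le t-nk$. So $\Phi(\Omega^k\id)$ and its quotient by the first layer are both $\le t-k$. It follows that the nonzero group $\pi_{t-k}\Omega^k\Theta(\id)$ injects into $\pi_{t-k}\Phi(\Omega^k\id)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(iii)]
The ring spectrum $\Sigma^\infty_+\Omega S^N$ is free on a class of degree $N-1$. Hence $\Fun(S^N,\Ccal)\simeq\Lace(\Ccal,\Omega^{N-1}\id)$. By Example \ref{ex:nil}, the cofiber of $\Kth(\Ccal)\to\Kth(\Fun(S^N,\Ccal))$ is $\Omega\Phi(\Omega^{N-1}\id)$. Since $N\Kth(\Ccal)=\Phi(\id)$, the result follows from Corollary \ref{cor:top}.
\end{proof}

The category $\Fun(S^N,\Ccal)$ has a bounded t-structure with the same heart as $\Ccal$. So, for an abelian category $\Acal$, invariance of nonconnective K-theory under adjoining one polynomial variable is equivalent to a single instance of the theorem of the heart: the one for local systems on the $2$-sphere with values in $D^b(\Acal)$.

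\end{document}
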